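\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Summing the Adiabatic Series for the Stress-Energy Tensor in Friedmann-Robertson-Walker Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The adiabatic expansion of the stress-energy tensor of a scalar field of mass $m$ in a spatially flat Friedmann-Robertson-Walker universe is usually stopped at its first finite term, which has order six. We treat the whole series, for arbitrary curvature coupling, and determine its sum. When the scale factor is analytic in a sector of the complex time plane where $tH$ is bounded, we prove that the terms of order less than $2N$ give the renormalized tensor of the late time vacuum with an error at most $m^4(KN/mt)^{2N}$, for large $mt$ and a constant $K$. Optimal truncation is therefore exponentially accurate. For a class of decelerating universes, which contains $a=t^\alpha$ for all $0<\alpha<1$ and the universe filled with radiation and matter, we prove that the series is Borel summable. Its Borel sum equals the exact tensor at every time and for every $m>0$, even when $m\ll H$. We also show that the series itself diverges factorially for almost every power $\alpha$. In the radiation dominated universe we obtain all of its terms explicitly and reduce the exact energy density to one integral of an elementary function.
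\end{abstract}

\maketitle

\section{Introduction}

A quantum field in an expanding universe carries energy and pressure even in the absence of particles. To compute them one must choose a state and remove the ultraviolet divergences. In Friedmann-Robertson-Walker (FRW) spacetimes the adiabatic expansion is used for both purposes. Its terms with zero, two and four time derivatives are the subtractions of adiabatic regularization \cite{pf,bunch}. The remaining terms are finite and local, and for a massive field they form a series in $H^2/m^2$.

Kaya and Tarman \cite{kt} computed the first term of this series, of order six, for arbitrary scale factor and curvature coupling. They interpreted it as the leading contribution in an adiabatic vacuum of infinite order, which they defined by assuming that the expansion of the mode functions converges. The leading term was later recovered by the Schwinger-DeWitt method and extended to other spins, to curved spatial sections and to higher dimensions \cite{ms,mst,mt}, and the two expansions were argued to agree at all orders \cite{dn}. These calculations are formal. They do not bound the error, and they do not say whether the series has a sum or which state that sum would describe.

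More is known about a single mode. Its adiabatic series generally diverges and has an optimal order of truncation \cite{win,dd,cs}. Borel summation of such series is the basis of the exact WKB method \cite{dls}, which has been applied to particle production \cite{em,taya}. These results do not settle the question for the stress-energy tensor, which requires estimates that are uniform in the wavenumber and can be integrated over it. Beyond single modes, divergent large mass expansions have been analyzed in de Sitter space, for the effective Lagrangian \cite{das} and for tree level correlators \cite{dor}. Local factorial bounds on heat kernel coefficients are also available on analytic Riemannian manifolds \cite{llt}. We are not aware of an earlier proof that the series can be summed to the stress-energy tensor of a state in a general class of FRW spacetimes.

In this paper we give such a proof. We first write the term of arbitrary order in closed form, by adapting a known heat kernel method. We then establish two main results. The first is the error bound \eq{main1}, which holds at every order and covers all power laws $a=t^\alpha$. The second is the summation formula \eq{main2}, which recovers the exact tensor from the local adiabatic coefficients in decelerating universes. Neither result requires the mode equation to be solvable. Finally we specialize to power laws, where we show that the series generically diverges and carry out the summation explicitly for radiation domination.

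\section{Adiabatic Vacuum}

We consider a real scalar field obeying $(\nabla^2-m^2-\xi R)\phi=0$, with $\xi$ real, in the metric
\be
ds^2=-dt^2+a(t)^2d\vec x^{\,2},\qquad H=\dot a/a .
\ee
Its mode functions $\phi_k=a^{-3/2}f$ satisfy $f\dot f^*-f^*\dot f=i$ and
\be\label{mode}
\ddot f+(\omega^2+\sigma)f=0,\qquad \omega^2=m^2+\frac{k^2}{a^2},\qquad
\sigma=\left(6\xi-\tfrac32\right)\dot H+\left(12\xi-\tfrac94\right)H^2 .
\ee
The field equation gives $|\dot\phi_k|^2=(\frac12\partial_t^2+\frac32H\partial_t+\omega^2+\xi R)|\phi_k|^2$. The usual mode integrals \cite{bunch,kt} can therefore be written in terms of $F=|f|^2$ alone:
\be\label{bare}
\rho_{\rm bare}=\int_k(\omega^2+D_\rho)\frac{F}{a^3},\qquad
P_{\rm bare}=\int_k\left(\frac{k^2}{3a^2}+D_P\right)\frac{F}{a^3},
\ee
where $\int_k=(2\pi^2)^{-1}\int_0^\infty k^2dk$ and
\begin{align}
D_\rho&=\tfrac14\partial_t^2+\left(\tfrac34+3\xi\right)H\partial_t+3\xi(\dot H+3H^2),\nonumber\\
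D_P&=\left(\tfrac14-\xi\right)\partial_t^2+\left(\tfrac34-2\xi\right)H\partial_t+\xi(\dot H+3H^2).
\end{align}

\subsection{The series to all orders}

The adiabatic expansion is generated by setting $f=(2\Omega)^{-1/2}\exp(-i\int\Omega\,dt)$ and iterating the resulting equation for $\Omega$:
\be\label{iter}
\Omega_0=\omega,\qquad \Omega_{j+1}^2=\omega^2+\epsilon^2S[\Omega_j],\qquad
S[\Omega]=\sigma+\tfrac14(\partial_t\ln\Omega)^2-\tfrac12\partial_t^2\ln\Omega .
\ee
The parameter $\epsilon$ counts derivatives and has the physical value one. By induction $\Omega_{j+1}-\Omega_j=O(\epsilon^{2j+2})$. Hence the coefficients $F_n$ in
\be
\frac{1}{2\Omega_N}=\sum_{n=0}^N\epsilon^{2n}F_n+O(\epsilon^{2N+2})
\ee
do not depend on $N$. The renormalized energy density and its term of order $2N\geq6$ are
\begin{align}
\rho&=\int_k\left[\omega^2\,\frac{F-F_0-F_1-F_2}{a^3}+D_\rho\,\frac{F-F_0-F_1}{a^3}\right],\label{ren}\\
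\rho_N&=\int_k\left[\omega^2\,\frac{F_N}{a^3}+D_\rho\,\frac{F_{N-1}}{a^3}\right].\label{rhoN}
\end{align}
The pressure $P$ and its terms $P_N$ are defined in the same way. The result of \cite{kt} for a massive field is the pair $\rho_3$, $P_3$.

The series $\sum F_N$ is the unique formal solution, with leading term $1/2\omega$, of
\be
2F\ddot F-\dot F^2+4(m^2+U)F^2=1,\qquad U=k^2/a^2+\sigma .
\ee
In imaginary time this is the equation for the diagonal of the resolvent of $-\partial^2+U$, whose expansion is the termwise Laplace transform of the heat kernel expansion \cite{gd}. We write the heat kernel by the Feynman-Kac formula, as was done for the Dirac operator on Euclidean FRW spaces in \cite{cc,fkm}. Back in real time this gives
\be\label{fk}
\sum_NF_N=\int_0^\infty\frac{ds}{\sqrt{4\pi s}}\,e^{-m^2s}\left\langle e^{-sk^2A/a^2-sB}\right\rangle ,
\ee
where
\be
A=\int_0^1\frac{a(t)^2\,dx}{a(t+X(x))^2},\qquad B=\int_0^1\sigma(t+X(x))\,dx .
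\ee
Equation \eq{fk} is an identity of formal series ordered by the number of derivatives. One expands in $X$ and $B$ and applies Wick's theorem with
\be\label{cov}
\langle X(x)X(x')\rangle=-2s\left[\min(x,x')-xx'\right].
\ee
The momentum integrals are now Gaussian. Define $b_N(t)$ and $\tilde b_N(t)$ by
\be\label{b}
\sum_Nb_Ns^N=\left\langle A^{-3/2}e^{-sB}\right\rangle,\qquad
\sum_N\tilde b_Ns^N=\left\langle A^{-5/2}e^{-sB}\right\rangle .
\ee
Each is a polynomial in $H,\dot H,\dots$ containing $2N$ derivatives of $\ln a$. For $N\geq2$ and $N\geq3$, respectively, we find
\be\label{mom}
\int_k\frac{F_N}{a^3}=\frac{(N-2)!\,b_N}{16\pi^2m^{2N-2}},\qquad
\int_k\frac{k^2F_N}{a^5}=\frac{3\,(N-3)!\,\tilde b_N}{32\pi^2m^{2N-4}} .
\ee
The stress-energy tensor at any order is therefore
\begin{align}
r_N(t)\equiv m^{2N-4}\rho_N&=\frac{(N-3)!}{16\pi^2}\left[\tfrac32\tilde b_N+(N-2)b_N+D_\rho b_{N-1}\right],\nonumber\\
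m^{2N-4}P_N&=\frac{(N-3)!}{16\pi^2}\left[\tfrac12\tilde b_N+D_Pb_{N-1}\right].\label{all}
\end{align}

\subsection{The exact mode functions}

To relate \eq{all} to a state, we assume that $a(t)$ is positive for $t>0$ and extends to a holomorphic function without zeros in a sector, where
\be\label{A}
|tH(t)|\leq L\qquad\text{for}\quad|\arg t|<\delta .
\ee
Every power law has this property. Below, $c$, $C$ and $K$ are positive constants that may change from line to line. They depend on $L$, $\delta$, $\xi$ and on the angles to be chosen, but not on $N$, $t$, $|m|$ or $|k|$.

We allow $m$ and $k$ to be complex. We work on rays $t'=t+xe^{i\varphi}$, $x\geq0$, with $t>0$ and $|\varphi|<\min(\delta,\pi)$, along which
\be\label{cone}
|\omega|^2\geq c\left(|m|^2+|k/a|^2\right).
\ee
Note that $|t'|\geq c(t+x)$ on such a ray.

Let us first bound the iteration \eq{iter}. We use Cauchy estimates on shrinking domains, a device from averaging theory \cite{nei}. Fix $N\geq1$ and a point $t'$ of the ray. By \eq{A} and \eq{cone} there is a disc about $t'$, of radius $2d_0=c|t'|$, in which $\omega/\omega(t')$ is close to one and $\sigma$, $(\partial_t\ln\omega)^2$ and $\partial_t^2\ln\omega$ are bounded by $C/|t'|^2$. Write $\Omega_j=\omega e^{\chi_j}$ and reduce the radius by $d=d_0/(N+1)$ at each step. Let $\kappa\leq1/2$ be a small fixed number. If $|\chi_j|\leq\kappa$ on one disc, then $|S[\Omega_j]|\leq C/d^2$ on the next. There $\chi_{j+1}=\frac12\ln(1+\epsilon^2S[\Omega_j]/\omega^2)$ is again bounded by $\kappa$, provided that
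\be
|\epsilon|\leq\frac1q,\qquad q=\frac{KN}{|\omega(t')\,t'|},
\ee
with $K$ large enough. Thus $\chi_0,\dots,\chi_{N+1}$ are holomorphic and bounded by $\kappa$ for these $\epsilon$, on the disc of radius $d_0$.

Cauchy's inequality in $\epsilon$ now gives
\be\label{FN}
|F_N|\leq C|\omega|^{-1}q^{2N}.
\ee
If $q\leq1/2$ we may set $\epsilon=1$ and sum the tails of the Taylor series in $\epsilon$. This yields
\be\label{tail}
\Big|\frac1{2\Omega_N}-\sum_{n=0}^NF_n\Big|\leq C|\omega|^{-1}q^{2N+2},\qquad
|\Delta|\leq C|\omega|^2q^{2N+2},
\ee
where $\Delta=\Omega_{N+1}^2-\Omega_N^2$. These bounds hold on the whole disc, so each of the first two time derivatives costs only a factor $C/|t'|$.

We next construct exact solutions by the Liouville-Green method \cite{olver}. Let $W=\int\Omega_Ndt$ and $g_\pm=(2\Omega_N)^{-1/2}e^{\pm iW}$. By \eq{iter}, $\ddot g_\pm+(\omega^2+\sigma)g_\pm=\Delta\,g_\pm$. Hence $f_\pm=g_\pm h_\pm$ solves \eq{mode} if $\partial_t(g_\pm^2\dot h_\pm)=-\Delta\,g_\pm^2h_\pm$, and this follows by differentiation from
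\be\label{volt}
h_\pm(t)=1\mp i\int_t^\infty\frac{\Delta(t')}{2\Omega_N(t')}\left[1-e^{\pm2i(W(t')-W(t))}\right]h_\pm(t')\,dt' .
\ee
We call a ray {\it admissible} for $f_\pm$ if \eq{cone} holds and one of the following is true:
\begin{itemize}
\item[(i)] $\varphi=0$, and $m$ and $k$ are real and positive;
\item[(ii)] the argument of $\pm\omega e^{i\varphi}$ stays in $[c,\pi-c]$ along the ray.
\end{itemize}
For small $\kappa$, the function $\pm{\rm Im}\,W$ is nondecreasing on an admissible ray, so the bracket in \eq{volt} has modulus at most two.

Choose one admissible ray from $t$ for each sign. Suppose that $q\leq1/2$ on both, and that
\be\label{V}
V=\int\left|\frac{\Delta}{\Omega_N}\right||dt'|\leq C\int|\omega|\,q^{2N+2}\,|dt'|,
\ee
summed over the two rays, is small. The Neumann series of \eq{volt} is then dominated by that of $e^V$. Using also the differential equation for $h_\pm$, we get
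\be\label{h}
|h_\pm-1|\leq CV,\qquad|\dot h_\pm|\leq C|\omega|V,\qquad|\ddot h_\pm|\leq C|\omega|^2(V+q^{2N+2}).
\ee

Up to normalization, $f_\pm$ do not depend on $N$. In case (ii) each is the solution that decays along its ray. In case (i) they are singled out by
\be\label{out}
\frac{\dot f_\pm}{\omega f_\pm}\to\pm i\qquad(t\to+\infty),
\ee
since for any other combination of $f_+$ and $f_-$ this ratio oscillates. The conditions on $q$ and $V$ always hold at late times, and \eq{mode} extends the solutions to all $t>0$. So for every $m>0$ the normalized modes $f\propto f_-$ define a pure, homogeneous and isotropic state, the {\it late time vacuum}. From now on $\rho$ and $P$ refer to this state.

Since $f_+\propto f_-^*$ in case (i), we have
\be\label{F}
F=\frac{if_+f_-}{f_-\dot f_+-f_+\dot f_-}=\frac{h_+h_-}{2\Omega_Nw},\qquad
w=h_+h_-+\frac{h_-\dot h_+-h_+\dot h_-}{2i\Omega_N}.
\ee
In case (ii) we take \eq{F} as the definition of $F$. The quantity $w$ is a Wronskian, so it is constant, and $w=1+O(V)$. From \eq{tail} and \eq{h}, the error $E_N=F-\sum_{n\leq N}F_n$ obeys
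\be\label{E}
|\partial_t^jE_N|\leq C|\omega|^{j-1}\left(V+q^{2N+2}\right),\qquad j=0,1,2.
\ee

\subsection{The error in the stress-energy tensor}

We now integrate over $k$. Choose units in which the time of interest is $t=1$, and set $a(1)=1$. By \eq{A}, $|a(t')|\leq(1+x)^{L'}$ on the rays, with $L'=CL$. Thus \eq{cone} gives two lower bounds,
\be\label{low}
|\omega(t')|\geq c|m|,\qquad|\omega(t')|\geq c|\omega(1)|(1+x)^{-L'} .
\ee
The integrand in \eq{V} contains $2N+1$ inverse powers of $\omega$. We use the second bound for five of them and the first bound for the rest. The $x$ integral converges for $N\geq N_0$, where $N_0\geq3$ and $2N_0>5L'$, and we obtain
\be\label{E2}
V\leq\frac{(KN)^{2N+2}}{|m|^{2N-4}|\omega|^{5}},\qquad
|\partial_t^jE_N|\leq\frac{(KN)^{2N+2}}{|m|^{2N-4}|\omega|^{6-j}} .
\ee

The conditions on $q$ and $V$ are met in two situations. First, for any fixed $m\neq0$ and $N\geq N_0$ they hold at large $|k|$, because by \eq{low} the minimum of $|\omega t'|$ on the rays tends to infinity with $|k|$. The integral \eq{ren} therefore converges for every mass. Since five can be replaced by any integer when $N$ is large, the late time vacuum is adiabatic to infinite order. Second, the conditions hold for all $k$ when $N_0\leq N\leq c|m|$ with $c$ small.

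In the second situation we use the identity
\be
\rho-\sum_{n=3}^N\rho_n=\int_k\left[(\omega^2+D_\rho)\frac{E_N}{a^3}+D_\rho\frac{F_N}{a^3}\right].
\ee
By \eq{E2} and \eq{FN}, the two terms on the right are bounded by $(KN)^{2N+2}|m|^{3-2N}$ and $(KN)^{2N}|m|^{2-2N}$. Equation \eq{FN} also gives
\be\label{terms}
|\rho_n|\leq|m|^4(Kn/|m|)^{2n}\qquad\text{for all }n\geq3 .
\ee
Moving $\rho_N$ to the right and enlarging $K$, we see that $R_N=\rho-\sum_{n=3}^{N-1}\rho_n$ is bounded by $|m|^4(KN/|m|)^{2N}$.

For large $|m|$ the restriction on $N$ can be dropped. If $N<N_0$, we add finitely many terms \eq{terms} to $R_{N_0}$. If $N>c|m|$, we take $K\geq1/c$ and write $R_N=R_M-\sum_{M\leq n<N}\rho_n$ with $M=\lfloor c|m|\rfloor$. There are at most $N$ terms, each bounded by $|m|^4(KN/|m|)^{2N}$, and the factor $N$ is absorbed in $K$. The pressure is treated identically, because $|k/a|^2\leq C|\omega|^2$.

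Taking both rays real and restoring $t$, we reach our first main result. {\it If the scale factor satisfies \eq{A}, there are constants $K$ and $z_0$, depending only on $L$, $\delta$ and $\xi$, such that in the late time vacuum}
\be\label{main1}
\Big|\rho-\sum_{n=3}^{N-1}\rho_n\Big|+\Big|P-\sum_{n=3}^{N-1}P_n\Big|\leq m^4\left(\frac{KN}{mt}\right)^{2N}
\ee
{\it for all $N\geq3$ and $mt\geq z_0$.} For $N=4$ this justifies the sixth order approximation, with an error $O(m^{-4}t^{-8})$. For $N=\lfloor mt/eK\rfloor$ the error is $O(m^4e^{-2mt/eK})$.

A weaker statement holds for any scale factor that is analytic near a compact time interval, including de Sitter space. There \eq{FN} and \eq{tail} hold with $|t'|$ replaced by a constant. For large real $m$, give each mode the initial data of $g_-$ at a time $t_0$, with $N=N_k=\lfloor c\,\omega(t_0)\rfloor$. Equation \eq{volt}, with $t_0$ in place of $\infty$, shows that $E_{N_k}$ and its first two derivatives are exponentially small in $\omega$. For small $c$ the bounds \eq{FN} decrease geometrically up to order $N_k$, so the bound on $E_N$ in \eq{E2} follows again. Hence \eq{main1} holds on the interval with $t$ replaced by a constant, but the state now depends on $t_0$ and $c$.

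\subsection{The sum of the series}

A bound for real $m$ leaves exponentially small terms undetermined. To fix them we extend \eq{main1} to a sector of complex masses with opening greater than $\pi$. We assume that \eq{A} holds with $\delta>\pi/2$ and that, for some $0<\alpha<1$,
\be\label{B}
0\leq\arg a(t)\leq\alpha\arg t\qquad\text{for}\quad0\leq\arg t<\delta .
\ee
This is a complex form of deceleration, and it is clearly satisfied by $a=t^\alpha$.

The essential step is to rotate the momentum contour together with the mass, but at a slower rate. Choose angles with $\pi/2<\theta_0<\theta_1<\min(\delta,\pi/2\alpha,\pi)$ and put $\gamma=\theta_1-\theta_0$. For $0\leq\theta\leq\theta_0$ we take
\be\label{rot}
\arg m=\theta,\qquad\arg k=(1-\alpha)\theta,\qquad\varphi_+=\gamma,\qquad\varphi_-=-\theta_1,
\ee
where $\varphi_\pm$ is the direction of the ray for $f_\pm$. On each ray $\arg t'$ lies between $0$ and $\varphi_\pm$. By \eq{B} and its complex conjugate, the relevant arguments lie in the following intervals:
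\be
\begin{array}{c|c|c}
 &\varphi=\varphi_+&\varphi=\varphi_-\\ \hline
\arg a&[0,\alpha\gamma]&[-\alpha\theta_1,0]\\
\arg(ma/k)&[0,\alpha\theta_1]&[-\alpha\theta_1,\alpha\theta_0]\\
\arg(me^{i\varphi})&[\gamma,\theta_1]&[-\theta_1,-\gamma]\\
\arg(ke^{i\varphi}/a)&\ [(1-\alpha)\gamma,\theta_1]\ &\ [-\theta_1,-(1-\alpha)\gamma]
\end{array}
\ee
By the second row, the angle between $m^2$ and $k^2/a^2$ is at most $2\alpha\theta_1<\pi$. Hence \eq{cone} holds with $c=\cos\alpha\theta_1$, and $\arg\omega$ lies between $\arg m$ and $\arg(k/a)$. The last two rows then give condition (ii). Both rays are thus admissible, uniformly in $\theta$, $|m|$ and $|k|$.

These conditions survive small changes of $\arg m$ and $\arg k$, and small complex shifts of the starting point $t$. The Neumann series converge uniformly, so $f_\pm$ and $F$ are holomorphic in $t$, $m$ and $k$. If $|m|t$ is not large, we start the rays at a later time and evolve back with \eq{mode}, which preserves holomorphy and the nonzero Wronskian. For real $m$ and $k$, let the starting point tend to $+\infty$. Then $V\to0$, and \eq{h} shows that the solutions built on the complex rays obey \eq{out}. So $F$ is the analytic continuation of its value in the late time vacuum.

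Now define $\rho(m)$ by \eq{ren}, with the $k$ contour of \eq{rot}. By \eq{E2} and \eq{FN}, the integrand including the measure is $O(|k|^{-2})$ at infinity, locally uniformly in $m$. Cauchy's theorem lets us hold the contour fixed while $m$ varies slightly. Therefore $\rho(m)$ is holomorphic for $m\neq0$ and $0\leq\arg m\leq\theta_0$. It is real for $m>0$ and extends by reflection to $|\arg m|\leq\theta_0$. In the same way the rotated integrals \eq{rhoN} equal $r_Nm^{4-2N}$. The estimates of the previous subsection used only admissibility, so \eq{main1} holds throughout this sector, with $|m|$ in place of $m$.

We can now apply Watson's theorem \cite{hardy} in the following form. Let $G$ be holomorphic for $|m|\geq m_0$ and $|\arg m|\leq\theta_0$, where $\pi/2<\theta_0<\pi$. Suppose that $|G-\sum_{n<M}G_nm^{-n}|\leq CK^MM!\,|m|^{-M}$ there, for all $M$ and all large $|m|$. Then $\hat G(u)=\sum G_nu^n/n!$ converges near the origin and continues analytically along $u>0$. The continuation is $(2\pi i)^{-1}\int e^{mu}G\,dm/m$, taken upwards along the boundary of the region, and $G=m\int_0^\infty e^{-mu}\hat G\,du$ for $m>m_0$. The hypothesis holds for $G=\rho$ by \eq{main1} and Stirling's formula. Moreover $m_0$ can be arbitrarily small, since $\rho$ is holomorphic at every $m\neq0$ in the sector.

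This proves our second main result. {\it If the scale factor satisfies \eq{A} with $\delta>\pi/2$ and \eq{B}, the adiabatic series is Borel summable. For every $\xi$, $t>0$ and $m>0$, the renormalized energy density of the late time vacuum is}
\be\label{main2}
\rho=m\int_0^\infty du\,e^{-mu}\,\hat\rho(u),\qquad
\hat\rho(u)=\sum_{N=3}^\infty r_N(t)\,\frac{u^{2N-4}}{(2N-4)!},
\ee
{\it where $r_N$ is given by \eq{all} and $\hat\rho$ is continued analytically along the positive axis. The same holds for the pressure.}

The hypotheses are not limited to power laws. Consider finitely many fluids with constant equation of state parameters $w_i$, so that
\be
H^2=\sum_i\lambda_i\,a^{-2p_i},\qquad\lambda_i>0,\qquad p_i=\tfrac32(1+w_i).
\ee
Suppose that the smallest and largest exponents obey $1<p_-\leq p_+<2p_-$, and choose $\psi_0$ with $(p_+-p_-)\psi_0<\pi/2<p_-\psi_0$. For $\psi=\arg a\in[0,\psi_0]$ the terms of $H^2$ lie in a cone of opening less than $\pi$. Hence $|H(a)|$ is comparable to $H(|a|)$, and the argument of $1/H$ lies in $[p_-\psi,p_+\psi]$. The same interval contains the argument of
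\be
t(a)=\int_0^1\frac{dx}{xH(xa)},
\ee
whose modulus is comparable to $t(|a|)\leq1/[p_-H(|a|)]$. So $tH$ is bounded, and $d\ln t/d\ln a=1/tH$ has positive real part on the convex strip $|{\rm Im}\ln a|<\psi_0$. This makes $\ln t$ an injective function of $\ln a$ there. The edges of the strip are mapped outside the sector $|\arg t|<p_-\psi_0$ and its ends to $t=0,\infty$, so the image covers that sector. The inverse function thus obeys \eq{A} and \eq{B} with $\delta=p_-\psi_0$ and $\alpha=1/p_-$. In particular, \eq{main2} holds throughout the history of a universe filled with radiation and matter, where $p_+=2$ and $p_-=3/2$.

\section{Power law expansion}

We now set $a=t^\alpha$ and ask whether the series could have been summed in the ordinary sense. We use the conservation law $\dot\rho+3H(\rho+P)=0$ and the trace of \eq{bare},
\be\label{trace}
\rho_{\rm bare}-3P_{\rm bare}=\left[m^2+\left(3\xi-\tfrac12\right)(\partial_t^2+3H\partial_t)\right]\int_k\frac{F}{a^3}.
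\ee
Both hold mode by mode and order by order.

\subsection{Massive case}

The functions $r_N$ and $b_N$ are proportional to $t^{-2N}$, and in this subsection we evaluate them at $t=1$. Conservation gives
\be\label{eos}
P_N=\left(\frac{2N}{3\alpha}-1\right)\rho_N .
\ee
Combining this with \eq{trace} and \eq{mom}, we find for $N\neq2\alpha$
\be\label{rN}
r_N=-\frac{\alpha\,(N-3)!}{32\pi^2(N-2\alpha)}\Big[(N-2)b_N+(6\xi-1)(N-1)(2N-1-3\alpha)b_{N-1}\Big].
\ee

By \eq{all}, $r_N$ is a polynomial in $\alpha$ of degree at most $2N$, and its lowest coefficient can be found for all $N$. To first order in $\alpha$ we have $A=1-2\alpha\int\ln(1+X)dx$ and $B=(\frac32-6\xi)\alpha\int(1+X)^{-2}dx$. From \eq{cov}, $\int_0^1\langle X^{2l}\rangle dx=(-s)^l\,l!/(2l+1)$. Writing $y=1-6\xi$, we obtain from \eq{b}
\be
b_N=(-1)^N(N-1)!\left[y+\frac{N-1}{2N+1}\right]\alpha+O(\alpha^2),\qquad N\geq1,
\ee
and hence
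\begin{align}
r_N={}&(-1)^{N+1}\frac{(N-1)!\,(N-3)!}{32\pi^2N}\nonumber\\
&\times\left[(2N-1)y^2+2(N-2)y+\frac{(N-1)(N-2)}{2N+1}\right]\alpha^2+O(\alpha^3).\label{small}
\end{align}
For $N=3$ the bracket is $\frac37(17-168\xi+420\xi^2)$, in agreement with \cite{kt}. For any $N\geq3$ its minimum over $y$ is $3(N-2)/(4N^2-1)>0$. The coefficient of $\alpha^2$ therefore exceeds $(2N)!/5^N$ in magnitude at large $N$, whatever the coupling.

This growth passes to generic $\alpha$ by an argument of the kind used for normal forms in \cite{pm}. Suppose that $[\,|r_N|/(2N)!\,]^{1/N}\to0$ on a set of $\alpha$ of positive measure. By Egorov's theorem the limit is uniform on a subset of measure $\ell>0$ in some interval $J$ containing zero. A polynomial of degree $n$ that is bounded by $M$ on this subset is bounded by $(4|J|/\ell)^nM$ on $J$, by the Remez inequality. By Markov's inequality its second derivative is at most $4n^4/|J|^2$ times the latter bound \cite{be}. The same limit would then hold for the coefficient of $\alpha^2$, contradicting \eq{small}. Thus {\it for every $\xi$ and almost every real $\alpha$,}
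\be
\limsup_{N\to\infty}\left[\frac{|r_N|}{(2N)!}\right]^{1/N}>0 .
\ee
In these cases the series diverges for every $m$, and the growth $N^{2N}$ in \eq{main1} cannot be improved.

The last argument does not apply to a specified power. For $0<\alpha<1$ and $0\leq\xi\leq1/6$ we can instead use the behavior of $\rho$ at small mass. We claim that
\be\label{ir}
\rho=o(|m|^{-2})\qquad\text{as }m\to0,\quad|\arg m|\leq\pi/2 .
\ee
On the rays \eq{rot} starting at a time $t_1$ we have $|\omega t'|\geq c|\omega(t_1)t_1|\,|t'/t_1|^{1-\alpha}$. So \eq{h} and \eq{E} apply with $N=2$ and $V\leq C|\omega(t_1)t_1|^{-5}$ as soon as $|\omega(t_1)t_1|$ is large. For $|k|$ above a large constant $k_0$ we take $t_1=1$. The integrand in \eq{ren} is then $O(|k|^{-4})$ uniformly in $m$, and these modes contribute $O(1)$. For $|k|<k_0$ the subtraction terms are $O(|\omega|^{-3})$ by \eq{FN}, and they contribute $O(\ln(1/|m|))$.

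It remains to bound $F$ for $|k|<k_0$. Take $t_1=z_1\min(|m|^{-1},|k|^{-1/(1-\alpha)})$ with $z_1$ a large constant, and set $W(t_1)=0$. The Wronskian of $f_\pm$ is then close to $i$. The functions $v_\pm=t^{-1/2}f_\pm$ and their derivatives with respect to $\tau=\ln t$ are $O(1)$ at $t_1$. They obey
\be
\frac{d^2v_\pm}{d\tau^2}=(\nu^2-\omega^2t^2)v_\pm,\qquad\nu^2=\tfrac14(3\alpha-1)^2-6\xi\alpha(2\alpha-1).
\ee
The integral of $|\omega t|^2d\tau$ over $1\leq t\leq t_1$ is bounded. Gronwall's inequality then shows that $F$, $\dot F$ and $\ddot F$ at $t=1$ are $O(t_1^{2\nu'})$ for any $\nu'>|\nu|$. Since $\nu^2$ is linear in $\xi$, the number $2|\nu|$ lies between $|3\alpha-1|$ and $1-\alpha$, and both are less than $5-3\alpha$. We may therefore choose $3-3\alpha<2\nu'<5-3\alpha$. The integral over $|k|<k_0$ is then $O(|m|^{3-3\alpha-2\nu'})$, which proves \eq{ir}.

Suppose now that $\sum r_Nm^{4-2N}$ converges for some $m$. By \eq{main2} it equals $\rho(m)$ at large $|m|$, so $\rho(m)=\rho(-m)$ wherever both sides are defined. Since $\theta_0>\pi/2$, $\rho$ extends to an even holomorphic function of all $m\neq0$, and the adiabatic series is its Laurent series. This series starts with $m^{-2}$, so \eq{ir} forces every $r_N$ to vanish. Thus {\it for $0<\alpha<1$ and $0\leq\xi\leq1/6$, the series diverges for every mass whenever its sixth order term is nonzero.}

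In the matter dominated universe, for instance, the sixth order term is\footnote{This is the general coefficient $C_n$ of \cite{kt} evaluated at $n=-2$. The expression printed there separately for $n=-2$ does not agree with their general formula.}
\be
\rho_3=-\frac{139-1044\xi-324\xi^2+10368\xi^3}{2304\pi^2}\,\frac{H^6}{m^2}.
\ee
The numerator decreases from $139$ to $4$ between minimal and conformal coupling. On this whole range the series is divergent and Borel summable.

\subsection{Massless case}

For the modes $k>k_*$ of a massless field, also considered in \cite{kt}, all orders follow from a classical formula. In conformal time, with $a\propto\eta^{-n}$, the function $\mu=a\phi_k$ obeys $\mu''+(k^2-\lambda/\eta^2)\mu=0$, where $\lambda=(1-6\xi)n(n+1)$. The adiabatic series is the expansion of the squared modulus of a Hankel function \cite{olver},
\be
|\mu|^2\sim\frac1{2k}\sum_N\frac{e_N}{(k\eta)^{2N}},\qquad
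e_N=\frac{(2N)!}{4^NN!^2}\prod_{j=0}^{N-1}\left[\lambda-j(j+1)\right].
\ee
The term $\rho_N$ is proportional to $a^{-4}\eta^{-2N}$, so conservation gives $P_N=(n-2N)\rho_N/3n$. Integrating \eq{trace} over $k>k_*$ then yields
\be
\rho_N=\frac{(1-6\xi)\,n\,(n-N+1)(2N-1)\,e_{N-1}}{16\pi^2N(N-2)}\,\frac{k_*^{4-2N}}{a^4\eta^{2N}} .
\ee
For $N=3$ this reproduces the coefficient $D_n$ of \cite{kt}. The series terminates if $\lambda=j(j+1)$ for an integer $j\geq0$, and it diverges factorially otherwise.

\subsection{The radiation dominated universe $\alpha=1/2$}

We return to the massive field and evaluate \eq{main2} in one case. With $a=\eta$ and $H=1/\eta^2$, the mode equation is $\mu''+(k^2+m^2\eta^2)\mu=0$ for every $\xi$. Its late time modes are Whittaker functions (see e.g. \cite{bp}), but we shall not need them.

The argument leading to \eq{fk} applies in conformal time, with $k^2$ as the spectral parameter. The potential is quadratic, so the heat kernel is given by Mehler's formula (see \cite{fmp} for a related use of exact kernels). The adiabatic series of $|\mu|^2$ is thus the termwise integral
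\be
\int ds\,e^{-k^2s}\left(\frac{m}{2\pi\sin2ms}\right)^{1/2}e^{-m\eta^2\tan ms},
\ee
expanded in $ms$ at fixed $m^2\eta^2s$. Changing variable to $v=\tan ms$ and integrating over $k$ term by term, we find for $N\geq2$
\be
\int_k\frac{F_N}{a^3}=\frac{mH}{16\pi^2}\,Q_N\int_0^\infty dv\,v^{2N-2}e^{-mv/H},
\ee
where
\be
Q(v)=\sum_NQ_Nv^{2N}=\frac{1}{\sqrt{1+v^2}}\left(\frac{v}{\arctan v}\right)^{3/2}
=1+\frac{v^4}{30}-\frac{32v^6}{945}+\frac{239v^8}{7560}+\dots
\ee
Hence $(N-2)!\,b_N=(2N-2)!\,Q_NH^{2N}$, and \eq{rN} becomes
\be\label{radN}
\rho_N=-\frac{(2N-4)!}{32\pi^2}\Big[(2N-3)Q_N+(6\xi-1)(4N-5)Q_{N-1}\Big]\frac{H^{2N}}{m^{2N-4}} .
\ee
The first two terms are
\be
\rho_3=\frac{211-882\xi}{10080\pi^2}\,\frac{H^6}{m^2},\qquad
\rho_4=-\frac{1337-5632\xi}{3360\pi^2}\,\frac{H^8}{m^4},
\ee
and $\rho_3$ agrees with \cite{kt}. The singularities of $Q$ nearest to the origin are at $v=\pm i$. Singularity analysis \cite{fo} gives $Q_N\sim(-1)^N(\pi N)^{-1/2}(2/\ln N)^{3/2}$. For $\xi\neq1/4$ it follows that $\rho_{N+1}/\rho_N\sim-(2NH/m)^2$, so the terms eventually alternate and begin to grow near the adiabatic order $m/H$.

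Inserting \eq{radN} in \eq{main2} with $v=Hu$, we obtain the exact energy density for all $m>0$:
\be\label{rad}
\rho=-\frac{mH^3}{32\pi^2}\int_0^\infty dv\,e^{-mv/H}\left[\frac{d}{dv}\,\frac{Q-1-v^4/30}{v^3}+\frac{6\xi-1}{v^2}\left(2v\frac{dQ}{dv}-Q+1\right)\right].
\ee
The pressure follows from conservation. This formula can be tested far outside the adiabatic regime. The bracket tends to $-1/30$ at large $v$, so
\be
\rho\to\frac{H^4}{960\pi^2}\qquad\text{as}\quad m/H\to0 .
\ee
For $\xi=1/6$ this is the known energy density of the conformal vacuum in a radiation dominated universe, which is fixed by the trace anomaly \cite{bd}. Here it has been recovered from a series containing only inverse powers of the mass.

\section{Conclusions}

We have shown that the adiabatic series for the stress-energy tensor describes a definite state, although for power laws it generically diverges. Under the analyticity condition \eq{A}, the series approximates the tensor of the late time vacuum at every order, and optimal truncation leaves an exponentially small error. Under the deceleration condition \eq{B}, the Borel sum is exactly that tensor. The assumption of convergence in the definition of the infinite order adiabatic vacuum can thus be dropped, and in the decelerating case the restriction $m\gg H$ can be dropped as well.

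Each coefficient of the series depends on finitely many derivatives of the scale factor at one instant, while the sum selects a state defined in the remote future. This is possible because an analytic scale factor is determined by its derivatives at one time. A state prepared in the early universe will in general contain particles relative to the late time vacuum, and their contribution must be added to \eq{main2}.

Two questions remain open. We have not determined the best constant $K$ in \eq{main1}. We have also neither proved nor excluded Borel summability for $\alpha\geq1$, where \eq{main1} still holds but the rotation \eq{rot} is unavailable. The estimates use little more than the form of the mode equation, so we expect that they can be adapted to other dimensions and to fields with spin.

\end{document}
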